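# Exact Critical Behaviour of the Quantum Gauge Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behaviour at the Mott boundary of the infinite-range quantum gauge glass, with a distribution of site energies that vanishes at its edge with exponent $r$. At the Strong Glass transition the non-linear susceptibility is finite if and only if $r>2$. For $1<r\le2$ it diverges, although the spin glass susceptibility does not. Just beyond this transition the hard core bosons have the thermodynamics of free fermions. Just beyond the Weak Glass transition they condense completely into one random mode, and we obtain the glass order parameter with its exact amplitude. These results are proved without replicas. Within replica theory we also show that the disordered state becomes unstable at low temperature immediately beyond either transition.

PACS numbers: 05.30.Jp, 74.60.Ge, 75.10.Nr

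---

Quantum transitions into glassy phases are hard to solve even in mean field theory. The replica method reduces an infinite-range model to an interacting single-site problem [1], whose critical point is understood for Ising spins and rotors [2]. Prompted by experiments on LiHoYF [3], Pázmándi, Zimányi and Scalettar (PZS) studied the quantum gauge glass with random site energies [4]. They found a Weak and a Strong Glass transition, and concluded that the non-linear susceptibility $\chi_{nl}$ stays finite at the latter. They identified $\chi_{nl}$ with the spin glass susceptibility, and treated the ordered side in a replica symmetric Hartree approximation.

The one-particle part of that picture, localization at the band edge, has since been proved by Lee and Schnelli [5] and has reappeared in classical glasses [6]. Related many-body replica equations have been solved numerically [7]. The presence and absence of glass order have been proved for the transverse field Ising case, where the random terms commute [8,9]. For non-commuting two-spin couplings, product states are known to miss the ground state energy by an extensive amount [10], but we know of no exact equation of state and no proof of glass order.

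Here we solve the leading critical behaviour on both sides of both transitions. We find (I) a closed formula for $\chi_{nl}$, which confirms the conclusion of PZS for $r>2$ and reverses it for $1<r\le2$; (II) the energy and order parameter of the Weak Glass; and (III) the free energy of the Strong Glass. Finally, (IV) is an instability theorem for the unapproximated replica equations.

In terms of hard core holes $b_i$ in the filled Mott state, with $n_i=b_i^\dagger b_i$, the model is

$$H=\sum_i(\mu-\Delta+x_i)\,n_i-\sum_{ij}J_{ij}b_i^\dagger b_j .\tag{1}$$

Here $J$ belongs to the Gaussian unitary ensemble, with $\mathbb E|J_{ij}|^2=1/N$. The site energies $x_i\in[0,2\Delta]$ are fixed numbers whose distribution tends to $P(x)$. We take $P$ continuous and positive inside the interval, with $P\simeq p\,x^r$ as $x\to0$; the case $\Delta=0$ is also allowed. Writing $\langle\cdots\rangle_x$ for averages over $P$, define

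$$\chi(x)=\frac1{x+s},\qquad \sigma(s)=\langle\chi\rangle_x,\qquad \kappa(s)=\langle\chi^2\rangle_x .$$

In the Weak Glass case $\kappa(0)>1$, and we fix $s_c$ by $\kappa(s_c)=1$. In the Strong Glass case $Z\equiv1-\kappa(0)>0$, which requires $r>1$, and we put $s_c=0$. The Mott boundary is $\mu_c=\Delta+s_c+\sigma_c$, where $\sigma_c=\sigma(s_c)$ [4,5]. We set $t=\mu-\mu_c=-\delta$.

For a matrix $K$ write $\hat K=\sum K_{ij}b_i^\dagger b_j$. The critical Hamiltonian is then $H_c=\hat A$, with $A={\rm diag}(x_i+s_c+\sigma_c)-J$. We take $N\to\infty$ first and drop corrections that vanish in this limit. Estimates hold with probability tending to one. The symbols $\simeq$, $o$ and $O$ refer to the subsequent approach to the transition, and $c,C$ are positive constants.

We begin with a single hole, using two standard Gaussian tools [11]. First, a function $F(J)$ with Lipschitz constant $\ell$ in the Hilbert–Schmidt norm obeys $\ln\mathbb E\,e^{F-\mathbb EF}\le\ell^2/2N$. It therefore deviates from its mean by $\xi$ with probability at most $2e^{-N\xi^2/2\ell^2}$. Second, of two centered Gaussian processes, the one with smaller mean square increments has the smaller expected supremum.

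Let $g_i$ be independent complex Gaussians with $\mathbb E|g_i|^2=1$. On the sphere $|v|^2=N$, the processes $v^\dagger Jv$ and $2\,{\rm Re}\,g^\dagger v$ have mean square increments $2N(1-|z|^2)\le4N(1-{\rm Re}\,z)$, where $z=v^\dagger v'/N$. Take non-random $y_i>0$, put $\bar\sigma=N^{-1}\sum1/y_i$, and complete the square. For any non-random subset $\mathcal V$ of the sphere this gives

$$\inf_{\mathcal V}\,v^\dagger({\rm diag}\,y+\bar\sigma-J)v\ \ge\ \mathbb E\inf_{\mathcal V}\sum_iy_i\,|v_i-g_i/y_i|^2\ \ge0 .\tag{2}$$

With $y_i=x_i+s$ and $s\downarrow s_c$ we get $A\ge0$, up to a shift that vanishes with $1/N$ and that we absorb in $A$.

Pastur's theorem [12] and the Schur complement formula give the local spectral measure $\rho_x$ of $A$:

$$\int\frac{\rho_x(d\omega)}{\omega+t}=\chi(x),\qquad \int\frac{\rho_x(d\omega)}{(\omega+t)^2}=\frac{\chi(x)^2}{1-\kappa}.\tag{3}$$

Here $s=s(t)>s_c$ solves $s+\sigma(s)=s_c+\sigma_c+t$.

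If $\phi$ has Lipschitz constant $\ell$, so does the map $J\mapsto\Phi=\phi(A)$. By gauge invariance $\mathbb E\Phi$ is diagonal, with entries $\bar\phi_i=\int\phi\,d\rho_{x_i}$. The norm of a Hermitian matrix on a set $S$ of sites is controlled by a net of $e^{C|S|}$ vectors. Concentration therefore gives, for non-random $S$,

$$\|\Phi_{SS}-{\rm diag}\,\bar\phi_i\|\le C\ell\sqrt{|S|/N}.\tag{4}$$

Concentration also gives $\Phi_{ii}\to\bar\phi_i$ uniformly, and $|\Phi_{ij}|<N^{-1/3}$ for all $i\ne j$. Truncate the moduli of the off-diagonal elements at this value and square them. The resulting matrix has mean zero by gauge invariance, and Lipschitz constant $2\ell N^{-1/3}$. Its quadratic forms exceed $\xi$ with probability at most $e^{-c\xi^2N^{5/3}}$, which beats a net of size $e^{CN}$. Hence

$$\|(\Phi_{ij}^2)-{\rm diag}\,\bar\phi_i^2\|\to0 .\tag{5}$$

We now compute the non-linear response of the Mott phase. Add $-f\sum(b_i+b_i^\dagger)$ to $H$. Let $N\chi_{nl}$ be the coefficient of $f^4$ in the ground state energy, averaged over the samples with $A\ge0$.

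**(I)** *For every $t>0$,*

$$\chi_{nl}=\frac{1+2\kappa-\kappa^2}{2(1-\kappa)^2}\Big\langle\frac{\chi^4}{\Pi_t}\Big\rangle_x,\qquad \Pi_t(x)=\iint\frac{\rho_x(d\omega)\rho_x(d\omega')}{\omega+\omega'+2t}.\tag{6}$$

*At the Strong Glass transition $\chi_{nl}$ is finite for $r>2$. Otherwise, with $B$ the Euler beta function,*

$$\chi_{nl}\simeq\frac{(2-Z^2)\,p}{Z^3}\times\begin{cases}\ln(1/t),&r=2,\\ B(r+1,2-r)\,(t/Z)^{r-2},&1<r<2.\end{cases}\tag{7}$$

*At the Weak Glass transition $\chi_{nl}\simeq U/(4\langle\chi^3\rangle_x\,t)$, where $U=\langle\chi^4/\Pi_0\rangle_x$ at $s=s_c$.*

To derive this, compare with canonical bosons $c_i$. Their fourth order energy vanishes, and the two-particle part of their second order wave function is $u\otimes u/\sqrt2$, with $u=(A+t)^{-1}\mathbf 1$. At this order the hard core only replaces the two-particle resolvent $R_2$ by $R_2-R_2D(DR_2D)^{-1}DR_2$, where $D$ projects on doubly occupied sites. The fourth order energy of each sample is therefore exactly

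$$\tfrac12\sum_{ij}\bar u_i^2\,(\mathbf\Pi_t^{-1})_{ij}\,u_j^2,\qquad(\mathbf\Pi_t)_{ij}=\int_0^\infty\! d\tau\,\big[(e^{-\tau(A+t)})_{ij}\big]^2 .$$

By Eq. (5), $\mathbf\Pi_t\to{\rm diag}\,\Pi_t(x_i)$ in norm. Also $u_i=[(A+t)^{-1}]_{ii}(1+\sum_jJ_{ij}u_j^{(i)})$, where $u^{(i)}$ is computed without site $i$ and is independent of its couplings. By Eq. (3) and concentration, $|u^{(i)}|^2/N\to a=\kappa/(1-\kappa)$. Thus in distribution

$$u_i\to\chi(x_i)\,(1+\sqrt a\,g).\tag{8}$$

Moments converge too, because $u_i$ has Lipschitz constant $O(\sqrt N)$. Since $\mathbb E|1+\sqrt a g|^4=1+4a+2a^2$, Eq. (6) follows.

For the asymptotics, note that

$$(1-\kappa)\,\chi/2\le\Pi_t\le\chi/2 .$$

The upper bound follows from $4/(y+y')\le1/y+1/y'$. The lower one is Jensen's inequality for the probability measure $\rho_x/[(\omega+t)\chi]$, combined with Eq. (3). So in the Strong Glass case $\chi_{nl}$ is comparable to $\langle\chi^3\rangle_x$, which stays finite exactly when $r>2$.

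For the amplitude, write $\Pi_t=\int(d\nu/2\pi)\,|x+s(t+i\nu)|^{-2}$. The equation for $s$ gives $s(z)\simeq z/Z$ for small $z$ in the right half plane. With Eq. (3) it also gives ${\rm Re}\,s(t+i\nu)\ge s(t)$ and $|{\rm Im}\,s|\ge|\nu|$. Dominated convergence yields $\Pi_t\simeq Z\chi/2$ as $x,t\to0$, and Eq. (7) follows. In the Weak Glass case, expansion about $s_c$ gives $(1-\kappa)^2\simeq4\langle\chi^3\rangle_x\,t$, which completes (I).

The spin glass susceptibility is $a$, and it behaves as PZS found. But a two-level system with gap $x$ responds at third order as $x^{-3}$, while it contributes only $x^{-2}$ to $\kappa$. That the two susceptibilities differ in quantum glasses, and that soft regions can make $\chi_{nl}$ diverge, is known from Ising models [13].

We turn to a finite density $n=M/N$ of holes. Let $E_M$ be the lowest energy of $H_c$ with $M$ holes. It has Lipschitz constant at most $M$, so $E_M/N$ is self-averaging. The identity $\sum_jb_j^\dagger H_cb_j=(M-1)H_c$ shows that $E_M/M$ increases with $M$. At fixed $M$ we define the glass order parameter by

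$$q^2=N^{-2}\,\mathbb E\,{\rm Tr}\,\Gamma^2,\qquad\Gamma_{ij}=\langle b_j^\dagger b_i\rangle .$$

This is the mean square overlap of two replicas, and $q\le n$.

**(II)** *In the Weak Glass case, as $n\to0$, we have $E_M/N\simeq Un^2$, and $q\simeq n$ uniformly for $0\le T\le n$. Hence at $T=0$*

$$q\simeq n\simeq\frac{\delta}{2U},\qquad \frac EN\simeq-\frac{\delta^2}{4U}.\tag{9}$$

For $\Delta=0$ the semicircle law gives $1/U=2-16/(3\pi)$. Equation (9) follows by minimizing $E_M-\delta M$, since monotonicity confines the minimum to $n=O(\delta)$. We prove in turn the upper bound on $E_M$, the condensation, and the lower bound.

Let $\Lambda$ project on the eigenvalues of $A$ below $\eta$, and put $\bar\Lambda=1-\Lambda$. Equation (3) at $t=\eta$ gives $\lambda\equiv\max\Lambda_{ii}\le C\eta^{3/2}$. Write $\Pi_i=\Pi_0(x_i)$. Given a vector $\psi$ and a large fixed $L$, define

$$\theta_i=\frac{\min(|\psi_i|^2,Ln)}{\Pi_i}\,e^{2i\arg\psi_i},\qquad k=\int_0^\infty\! d\tau\,(e^{-\tau A}\bar\Lambda)\,{\rm diag}\,\theta\;(e^{-\tau A}\bar\Lambda)^T .$$

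The symmetric matrix $k$ solves $Ak+kA^T=\bar\Lambda\,{\rm diag}\,\theta\,\bar\Lambda^T$. The Schwarz inequality in $\tau$ gives $\|k\|=O(n/\eta)$ and $\|k^\dagger Ak\|=O(n^2/\eta)$.

Its diagonal is $k_{ii}=(\tilde{\mathbf\Pi}\theta)_i$, where $\tilde{\mathbf\Pi}$ is $\mathbf\Pi_0$ with $\bar\Lambda$ inserted. Both $\tilde{\mathbf\Pi}$ and $\mathbf\Pi_t$ are restrictions to the states $|ii\rangle$ of functions of $A\otimes1$ and $1\otimes A$. Comparing these functions gives

$$\mathbf\Pi_\eta-\lambda/\eta\le\tilde{\mathbf\Pi}\le(1+t/\eta)\,\mathbf\Pi_t\qquad(t>0).$$

Equation (3) also gives $0\le\Pi_0-\Pi_t\le C\sqrt t$. Therefore

$$\tilde{\mathbf\Pi}={\rm diag}\,\Pi_i+O(\sqrt\eta),\qquad{\rm Tr}\,k^\dagger Ak=\tfrac12\theta^\dagger\tilde{\mathbf\Pi}\theta=\tfrac12\sum_i\Pi_i|\theta_i|^2+o(nM).\tag{10}$$

For the upper bound take $\eta=\sqrt n$ and $\psi\propto u$ at $t=n^4$, normalized to $|\psi|^2=(1+\xi)M$. Then $\psi^\dagger A\psi=O(M/a)=O(n^2M)$. By Eq. (8), $\frac12\sum|\psi_i|^4/\Pi_i$ has mean $\simeq(1+\xi)^2UnM$.

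Consider the squeezed coherent state of canonical bosons with $\langle c\rangle=\psi$ and $\langle\delta c_i\delta c_j\rangle=-k_{ij}$, as in dilute gas theory [14]. Its depletion matrix obeys $\nu(1+\nu)=kk^\dagger$, so $\nu\le kk^\dagger$ and $\sum\nu_{ii}^2\le\|k\|^2\,{\rm Tr}\,k^\dagger Ak/\eta=o(nM)$. By Wick's theorem and Eqs. (8) and (10), after averaging over $J$,

$$\mathcal D\equiv\sum_i\langle c_i^{\dagger2}c_i^2\rangle=\sum_i\big(|\psi_i^2-k_{ii}|^2+4|\psi_i|^2\nu_{ii}+2\nu_{ii}^2\big)\le\big(C/L+o(1)\big)\,nM .$$

To obtain a hard core state, write each occupation number as $2j$ or $2j+1$ and trace out $j$. In the reduced state $b$ has the correlations of $\tilde b=\sum_j|2j\rangle\langle2j+1|$, and $(c-\tilde b)^\dagger(c-\tilde b)\le c^{\dagger2}c^2$. The triangle inequality gives

$$\langle H_c\rangle^{1/2}\le(\psi^\dagger A\psi+{\rm Tr}\,k^\dagger Ak)^{1/2}+(\|A\|\mathcal D)^{1/2}.$$

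The particle number had variance $O(N)$, and on average at most $\mathcal D$ particles were removed. So at least $M$ remain with probability $1-o(1)$. Letting $n\to0$, then $L\to\infty$ and $\xi\to0$, we find $E_M\le(U+o(1))nM$.

To prove condensation we combine Gaussian integration by parts with the Falk–Bruch inequality, as in Ref. [8]. The new step is to localize both at the band edge. For $T\le n$ the upper bound gives

$$\langle H_c\rangle\le E_M+TM\ln(e/n)\le CMn\ln(1/n).$$

Take $\eta=n^{7/8}$ and $K=\Lambda J'\Lambda$, where $J'$ is an independent copy of $J$, averaged by $\mathbb E'$. Let $\mathcal X(K)$ be the static susceptibility of $\hat K$, and $\mathcal C(K)=\langle[\hat K,[H_c,\hat K]]\rangle$. The inequality [15] reads

$$\langle\hat K^2\rangle-\langle\hat K\rangle^2\le T\mathcal X+\tfrac12\sqrt{\mathcal X\mathcal C}.\tag{11}$$

On the left, use $\mathbb E'K_{ij}K_{lm}=\Lambda_{im}\Lambda_{lj}/N$ and normal order, noting that normal ordered products agree with those of canonical bosons. Since $\langle\hat\Lambda\rangle\ge M-\langle H_c\rangle/\eta$,

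$$\mathbb E'\langle\hat K^2\rangle\ge\big(\langle\hat\Lambda\rangle^2-M-2\lambda M^2\big)/N\simeq Nn^2,\qquad\mathbb E'\langle\hat K\rangle^2\le{\rm Tr}\,\Gamma^2/N .$$

To bound $\mathcal X$, put $R=(A+\eta)^{-1}$ and integrate $\mathbb E\,{\rm Tr}(JR\Gamma R)$ by parts in $J$:

$$\mathbb E\,{\rm Tr}\big[\Gamma R\,(J-2N^{-1}{\rm Tr}R)\,R\big]=\mathbb E\mathbb E'\,\mathcal X(RJ'R,J').\tag{12}$$

Here $\mathcal X(\cdot,\cdot)$ is the associated positive bilinear form. Samples with an eigenvalue below $-\eta/2$ are removed by a Lipschitz cutoff, at exponentially small cost uniformly in $T$.

In the eigenbasis of $A$, the map $J'\mapsto RJ'R$ multiplies each independent component by a positive number. This number is at least $(2\eta)^{-2}$ inside $\Lambda$. So the right side of Eq. (12) is at least $(2\eta)^{-2}\mathbb E\mathbb E'\mathcal X(K)$.

For the left side, Eq. (2) with $y_i=(x_i+s_c)/(1+\sqrt\eta)$ gives $J-2\sigma_c\le A/\sqrt\eta+\sigma_c\sqrt\eta$. Also $N^{-1}{\rm Tr}R=\sigma_c-O(\sqrt\eta)$. The left side is thus at most $C\eta^{-3/2}M$, and

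$$\mathbb E\mathbb E'\mathcal X\le C\sqrt\eta\,M.$$

To bound $\mathcal C$, let $\zeta_i=1-2n_i$, $b_i'=[b_i,\hat K]=\zeta_i(Kb)_i$ and $b_i''=[b_i',\hat K]$. Then

$$\mathcal C=2\langle b'^\dagger Ab'\rangle-2\,{\rm Re}\langle b^\dagger Ab''\rangle .$$

Separating the two parts of $\zeta_i$ gives $\mathbb E'\langle b'^\dagger Ab'\rangle\le2\eta\lambda M+8\|A\|\lambda nM$. Direct calculation gives

$$N\,\mathbb E'b_i''=\zeta_i\Big(\sum_j\Lambda_{jj}\zeta_j\Big)(\Lambda b)_i-2b_i^\dagger(\Lambda b)_i^2+2\Lambda_{ii}\hat\Lambda b_i .$$

In the norm $\|o\|_*^2=\sum_i\langle o_i^\dagger o_i\rangle$, the three terms contribute at most $\lambda\sqrt M$, $2$ and $2\lambda\sqrt M$ to $\mathbb E'b''$. Moreover $\|Ab\|_*^2\le\|A\|\langle H_c\rangle$. Hence $\mathbb E'\mathcal C\le C\lambda M\sqrt{n\ln(1/n)}$.

The averaged right side of Eq. (11) is now $O(Nn^{17/8}\ln^{1/4}(1/n))=o(Nn^2)$. This proves $q\simeq n$.

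For the lower bound, we now know that with probability $1-o(1)$ there is a ground state $\Psi$ whose $\Gamma$ has an eigenvalue $\simeq M$. Let $\varphi$ be the unit eigenvector, and put $c_0=\varphi^\dagger c$ and $\psi=\sqrt M\varphi$. Then $\varphi^\dagger A\varphi=O(n)$.

Take $\eta=n^{2/3}$, so that ${\rm Tr}\,\Lambda=O(M)$. Regard $\Psi$ as a state of canonical bosons with $c_i^2\Psi=0$. Put $\Psi'=c_0^2\Psi/M$, so that $1\ge\|\Psi'\|\simeq1$. Expanding $\|A^{1/2}(c\Psi+kc^\dagger\Psi')\|^2\ge0$ gives

$$E_M\ge-{\rm Re}\sum_i\bar\theta_i\langle\Psi'|(c^>_i)^2|\Psi\rangle-{\rm Tr}\,k^\dagger Ak-M\|k^\dagger Ak\|,\tag{13}$$

where $c^>=\bar\Lambda c$. Write $c^<=\Lambda c=\varphi c_0+c'$. Both $\|c^>\|_*^2\le E_M/\eta$ and $\|c'\|_*^2$ are $o(M)$. The hard core condition says

$$-(c_i^>)^2\Psi=\big[\varphi_i^2c_0^2+\varphi_ic_0c_i'+c_i^<(c_i'+2c_i^>)\big]\Psi .$$

In the last two terms move $c_0$ or $c_i^<$ onto $\Psi'$. Since $\|c_0^\dagger\Psi'\|^2\le M$ and $\sum_i\|c_i^{<\dagger}\Psi'\|^2\le M+{\rm Tr}\,\Lambda$, they contribute $o(nM)$ to Eq. (13). With Eq. (10) we obtain

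$$E_M\ge n^2\sum_iF(x_i,\sqrt N\varphi_i)-o(nM),\qquad F(x,v)=\frac{\min(|v|^2,L)^2}{2\Pi_0(x)} .$$

It remains to show that $\varphi$ cannot lower this sum below its Gaussian value. Let $\mathcal V$ consist of the vectors with $N^{-1}\sum F(x_i,v_i)\le\langle\mathbb EF(x,\chi g)\rangle_x-\xi$. As $F$ is bounded and Lipschitz, the law of large numbers puts all of them at a distance of order $\sqrt N$ from $(\chi(x_i)g_i)$.

Equation (2) then gives $v^\dagger Av\ge cN$ on $\mathcal V$, with $c$ independent of $n$. Thus $\sqrt N\varphi\notin\mathcal V$ for small $n$. Finally $\langle\mathbb EF\rangle_x\to U$ as $L\to\infty$, because $\mathbb E|g|^4=2$. This completes (II).

In the Strong Glass the holes do not share one mode. Each deep site binds a single hole.

**(III)** *In the Strong Glass case, as $\delta\to0^+$ at fixed $T/\delta\ge0$, the grand potential per site is*

$$\Omega\simeq-T\big\langle\ln\big(1+e^{(\delta-Zx)/T}\big)\big\rangle_x .\tag{14}$$

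*In particular, at $T=0$,*

$$n\simeq\frac p{r+1}\Big(\frac\delta Z\Big)^{r+1},\qquad\frac EN\simeq-\frac{n\,\delta}{r+2},\qquad\frac qn\to0 .\tag{15}$$

We first separate the deep sites. Let $\epsilon=\delta\ln^2\delta$ and $S=\{i:x_i<\epsilon\}$, with complement $\bar S$. Put $\alpha=(r-1)/8$, $\eta=\epsilon^{1+\alpha}=o(\delta)$ and $Z'=1-\kappa(s(\eta))\to Z$.

Apply Eq. (2) with $y_i=\epsilon$ on $S$ and $y_i=x_i-Z\epsilon/2$ on $\bar S$. Then $\bar\sigma\le\sigma_c+Z\epsilon(1-Z)/(2-Z)$, so $A_{\bar S\bar S}\ge\epsilon'\equiv Z^2\epsilon/4$.

With $R=(A+\eta)^{-1}$ and $Y=(R_{SS})^{-1}$, block elimination gives

$$v^\dagger(A+\eta)v=v_S^\dagger Yv_S+w^\dagger(A+\eta)_{\bar S\bar S}\,w,\qquad w=v_{\bar S}-Vv_S,$$

where $V=R_{\bar SS}Y$ and $1+V^\dagger V=Y(R^2)_{SS}Y$. Now $\sqrt{|S|/N}=O(\epsilon^{1+4\alpha})$. Applying Eqs. (3) and (4) to $R$ and $R^2$ yields

$$Y={\rm diag}(x_i+s)+O(\epsilon^{1+2\alpha}),\qquad1+V^\dagger V=1/Z'+O(\epsilon^\alpha),$$

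with $\eta\le s\le\eta/Z$. The isometric factor of $V$ maps the site vectors $e_i$, $i\in S$, to orthonormal vectors $e_i'$ on $\bar S$. With $\varphi_i=\sqrt{Z'}e_i+\sqrt{1-Z'}e_i'$ we conclude that

$$A\ge\sum_{i\in S}x_i\,e_ie_i^\dagger+\epsilon'\Big(1-\sum_{i\in S}\varphi_i\varphi_i^\dagger\Big)-C\eta .\tag{16}$$

Conversely, trial vectors with $w=0$ show that the lowest $|S|$ eigenvalues of $A$ lie below the ordered values $Z'x_i+C\eta$. The weight $Z$ agrees with that found for individual edge states in Ref. [5].

For the lower bound on $\Omega$, second quantize Eq. (16) and keep the hard core only on $S$. The system splits into independent two-mode cells $(e_i,e_i')$ and a remainder with gap of order $\epsilon$. A cell with $m_i$ particles has the Hamiltonian

$$h_i=x_in_i+\epsilon'd_i^\dagger d_i-\delta'm_i ,$$

where $d_i$ is the cell mode orthogonal to $\varphi_i$, and $\delta'=\delta+C\eta$.

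Its lower one-particle level is $\omega_i-\delta'$, with $Z'x_i/(1+x_i/\epsilon')\le\omega_i\le Z'x_i$. The upper one is at least $\epsilon'-\delta'$. For $m\ge2$ the hard core leaves two states. On them $d^\dagger d$ has determinant $Z'^2m(m-1)$ and norm at most $m$, so $d^\dagger d\ge Z'^2(m-1)$.

All levels other than $0$ and $\omega_i-\delta'$ therefore exceed $c\epsilon m$. Together with the remainder they contribute $O(Te^{-c\epsilon/T})$, which is below any power of $\delta$. The two surviving levels give the right side of Eq. (14) by dominated convergence.

For the upper bound we compare with free fermions having the same matrix $A$. Expand the canonical partition functions $\mathcal Z_B$ and $\mathcal Z_F$ in powers of $J$ in the occupation basis. The terms are identical except for fermion signs, and every monomial in $J$ has a non-negative average. Thus $\mathbb E\mathcal Z_B\ge\mathbb E\mathcal Z_F$. (The role of these signs in annealed averages was stressed in Ref. [16].)

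Since $\ln\mathcal Z_B$ has Lipschitz constant $M/T$, concentration and Jensen's inequality turn this into a statement about quenched averages:

$$\mathbb E\ln\mathcal Z_B\ge\ln\mathbb E\mathcal Z_B-\frac{M^2}{2NT^2}\ge\mathbb E\ln\mathcal Z_F-\frac{M^2}{2NT^2}.\tag{17}$$

The boson free energy per site thus exceeds the fermion one by at most $n^2/2T$. Choose $n=O(\delta^{r+1})$ to be the equilibrium density of fermions in the levels $Z'x_i+C\eta$. For $T/\delta>0$ the excess is $O(\delta^{2r+1})$.

For the ground state, use Eq. (17) at $T=\sqrt n$ and bound the entropy by $M\ln(e/n)$. The excess is then $O(n^{3/2}\ln(1/n))$. Both errors are $o(\delta^{r+2})$ precisely because $r>1$. This proves Eq. (14), and the density follows by concavity in $\delta$.

To bound $q$, count the remainder as one more cell, and let $X_i$ project on the excited states of cell $i$. Since the two energy bounds match, the true ground state has cell excitation energy $o(\delta M)$. Only $O(\xi M)$ cells have a gap below $\xi\delta$. Hence $\sum\langle X_i(1+m_i)\rangle=o(M)$.

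Any normalized mode operator has the form $\sum v_io_i$, where $|v|=1$, $o_i$ acts in cell $i$, and $o_i^\dagger o_i\le m_i$. Split $o_i=o_iX_i+o_i(1-X_i)$. The second part has norm at most one and range inside $X_i$. Different cells commute, so the Schwarz inequality gives

$$\|\Gamma\|^{1/2}\le\Big(\sum\langle X_im_i\rangle\Big)^{1/2}+\Big(1+\sum\langle X_i\rangle\Big)^{1/2}=o(\sqrt M).$$

As ${\rm Tr}\,\Gamma^2\le M\|\Gamma\|$, this completes (III).

Since $q/n\to0$, one may ask whether the Strong Glass is ordered at all. We answer this within the replica formulation [1,4]. A saddle point with $q=0$ is described by

$$\mathcal Z_x={\rm Tr}\,e^{-\beta(\mu-\Delta+x)b^\dagger b}\,T_\tau\exp\iint b^\dagger(\tau_2)Q(\tau_2-\tau_1)b(\tau_1),\qquad Q=\langle G_x\rangle_x .\tag{18}$$

Here $\beta=1/T$, and $G_x(\tau)=\langle T_\tau b(\tau)b^\dagger(0)\rangle$ is positive and convex on $(0,\beta)$ by its spectral representation. With $\chi_x=\int_0^\beta G_x$, stability against glass order requires $\langle\chi_x^2\rangle_x\le1$.

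**(IV)** *For $\delta\le1/2$ and $\beta>8$, every stable solution of Eq. (18) has hole density $n\le C/\ln(\beta/8)$.*

By (II), (III) and concavity, the density stays positive as $T\to0$ for every $\delta>0$. The disordered state must therefore give way at low temperature. The proof is a Luttinger-type counting argument (compare Ref. [17]), controlled by a correlation inequality.

Expanding Eq. (18) gives a positive measure on paths $n(\tau)\in\{0,1\}$. Each down step at $\tau_1$ is joined to an up step at $\tau_2$ by a line of weight $Q(l)$, where $l=\tau_2-\tau_1\in(-\beta/2,\beta/2]$. We claim

$$\big|\langle T_\tau b(\tau_1)b^\dagger(\tau_2)n(0)\rangle-G_x(\tau_1-\tau_2)\langle n\rangle\big|\le G_x(\tau_1)\,G_x(-\tau_2).\tag{19}$$

This follows by switching, an idea from the theory of random currents [18]. Superpose a path $n^1$ carrying the two sources and an independent sourceless path $n^2$. The difference in Eq. (19) is the weighted sum of $n^1(0)-n^2(0)$.

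The intervals where $n^1\ne n^2$, joined by the lines, form closed loops and one open strand from $\tau_1$ to $\tau_2$. Exchanging the two copies along a loop preserves the weight, so terms with time $0$ on a loop cancel. If $0$ lies on the strand, exchange the copies along its part between $0$ and $\tau_2$. This maps the configuration injectively, with equal weight, into those counted by $G_x(\tau_1)G_x(-\tau_2)$, proving Eq. (19).

Now fix $1\le L\le\beta/8$. Let $W(\tau)$ be $n(\tau)$ plus the number of lines with $|l|<L$ passing over $\tau$, each counted with the sign of $l$. Its mean is

$$w(x)=\langle n\rangle+\int_{-L}^Ll\,Q(l)\,G_x(-l)\,dl .$$

Self-consistency makes the averaged integrand odd, so $\langle w\rangle_x=n$. Also $w(\infty)=0$ and $w'(x)=-\int_0^\beta\mathcal F$, where $\mathcal F(\tau)$ is the covariance of $W(\tau)$ and $n(0)$.

Put $\bar Q(l)=Q(l)+Q(-l)$. Convexity gives $G_x(\tau)\le\chi_x/|\tau|$, and $Q(l)\le\bar Q(L)$ for $|l|\ge L$. A short line passing over a time $|\tau|>2L$ has both ends at least $L$ from zero. So Eq. (19) gives

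$$\int_{|\tau|>2L}|\mathcal F|\le I\equiv\frac{\chi_x^2}L\Big(1+\int_0^Ll\,\bar Q\,dl\Big).$$

Next, $W$ changes only at the ends of long lines. By Eq. (19) the total variation of $\mathcal F$ is therefore at most $2\chi_x^2\bar Q(L)$. Since $|\mathcal F|\le I/4L$ somewhere, the region $|\tau|<2L$ contributes at most $I+8L\chi_x^2\bar Q(L)$. Thus

$$|w'|\le8\chi_x^2\,\gamma(L),\qquad\gamma(L)=L\bar Q(L)+\frac1L\Big(1+\int_0^Ll\,\bar Q\,dl\Big).$$

Stability implies $\int_0^\beta Q\le1$, whence $\int_1^{\beta/8}\gamma\,dL/L\le3$. We can therefore choose $L$ with $\gamma\le3/\ln(\beta/8)$. Writing $\mathcal P(x)=\int_0^xP$, we obtain

$$n\le\frac{24}{\ln(\beta/8)}\int_0^\infty\mathcal P(x)\,\chi_x^2\,dx .$$

Below $x_1=\langle x\rangle_x$ we have $\mathcal P\le CP$, and stability bounds this part of the integral. Above $x_1$, delete the trajectory of the inserted hole from each configuration. What remains is a valid configuration, so summing over free trajectories gives $\chi_x\le1/(\mu-\Delta+x-1)$. Jensen's inequality gives $\mu_c-\Delta+x_1\ge2$, so this part is at most 2. This proves (IV).

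The two transitions can now be compared.

| | Weak Glass | Strong Glass |
|---|---|---|
| Spin glass susceptibility [4] | $t^{-1/2}$ | finite |
| Non-linear susceptibility | $t^{-1}$ | $t^{r-2}$ for $r<2$; $\ln(1/t)$ for $r=2$; finite for $r>2$ |
| Hole density | $\delta/2U$ | $p(\delta/Z)^{r+1}/(r+1)$ |
| Compressibility | jumps to $1/2U$ | rises as $\delta^r$ |
| Frozen fraction $q/n$ | tends to 1 | tends to 0 |

The compressibility here is the slope of the asymptotic density. For the $r=2$ distribution of PZS one has $Z=1-(1.393/\Delta)^2$. This example is the marginal case, and its $\chi_{nl}$ diverges logarithmically.

Results (I)–(III) hold whether or not replica symmetry is broken. Result (IV) is a theorem about Eq. (18), and reading it as glass order relies on the usual replica stability criterion. We have not determined the exponent of $q$ in the Strong Glass. Our bound $q=o(\delta^3)$ at $r=2$ is consistent with the Hartree value $\delta^4$ of PZS. We have not treated the multicritical point $\kappa(0)=1$, nor real couplings, for which Eq. (5) fails.

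To summarize, we obtained the non-linear susceptibility throughout the Mott phase, and the leading equation of state beyond both glass transitions, amplitudes included. A finite $\chi_{nl}$ at the transition requires both $\langle x^{-2}\rangle_x<1$ and $\langle x^{-3}\rangle_x<\infty$. Near the boundary the Weak Glass is a complete condensate in a random mode, while the Strong Glass has the thermodynamics of a Fermi gas. The growth of the hole density distinguishes them for every $r>1$, even where both non-linear susceptibilities diverge.

---

[1] A.J. Bray and M.A. Moore, J. Phys. C **13**, L655 (1980).

[2] J. Miller and D.A. Huse, Phys. Rev. Lett. **70**, 3147 (1993); N. Read, S. Sachdev and J. Ye, Phys. Rev. B **52**, 384 (1995).

[3] W. Wu, D. Bitko, T.F. Rosenbaum and G. Aeppli, Phys. Rev. Lett. **71**, 1919 (1993).

[4] F. Pázmándi, G.T. Zimányi and R.T. Scalettar, cond-mat/9602158; Europhys. Lett. **38**, 255 (1997).

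[5] J.O. Lee and K. Schnelli, arXiv:1310.7057.

[6] E. Bouchbinder, E. Lerner, C. Rainone, P. Urbani and F. Zamponi, Phys. Rev. B **103**, 174202 (2021); S. Franz, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, SciPost Phys. **12**, 016 (2022).

[7] N. Kavokine, M. Müller, A. Georges and O. Parcollet, Phys. Rev. Lett. **133**, 016501 (2024); A.M. Piekarska and T.K. Kopeć, arXiv:1803.08156 and arXiv:2603.20949.

[8] H. Leschke, C. Manai, R. Ruder and S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).

[9] C. Manai and S. Warzel, arXiv:2608.23177.

[10] J.-C. Mourrat, arXiv:2612.48408.

[11] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001). For the Sudakov–Fernique comparison and nets, see R. Vershynin, *High-Dimensional Probability* (Cambridge, 2018).

[12] L.A. Pastur, Theor. Math. Phys. **10**, 67 (1972).

[13] K. Takahashi and Y. Matsuda, arXiv:1004.2221; H. Rieger and A.P. Young, cond-mat/9512162; M. Guo, R.N. Bhatt and D.A. Huse, cond-mat/9605111.

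[14] L. Erdős, B. Schlein and H.-T. Yau, Phys. Rev. A **78**, 053627 (2008). Completing the square as in Eq. (13) follows Bogoliubov's method; see E.H. Lieb, R. Seiringer, J.P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005).

[15] H. Falk and L.W. Bruch, Phys. Rev. **180**, 442 (1969); F.J. Dyson, E.H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[16] C.L. Baldwin and B. Swingle, Phys. Rev. X **10**, 031026 (2020).

[17] A. Georges, O. Parcollet and S. Sachdev, Phys. Rev. B **63**, 134406 (2001).

[18] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); N. Crawford and D. Ioffe, arXiv:0812.4834. For related inequalities see *Geometric Correlation Inequalities for the Quantum XY and Dimer Models*, arXiv:2612.37706.
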